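\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}^{2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\atanh}{atanh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Volume growth entropy need not be a limit]{A short proof that volume growth entropy \\ in Hilbert geometry need not be a limit}
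\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof that there is a Hilbert domain in the plane with lower volume growth entropy $0$ and upper volume growth entropy $1$. One two-sided estimate for the volume of balls gives both values, and no general upper bound on entropy is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a non-empty bounded open convex subset of $\RR^{2}$. The line through two distinct points $p , q \in \cC$ meets $\partial \cC$ at two points $a$ and $b$, which we name so that $a , p , q , b$ appear in this order. With $\| \cdot \|$ the Euclidean norm, the formula
$$
d_{\cC}(p , q) := \frac{1}{2} \ln \frac{\| q - a \| \, \| p - b \|}{\| p - a \| \, \| q - b \|}
$$
defines the \emph{Hilbert metric}, and $(\cC , d_{\cC})$ is called a \emph{Hilbert domain}. We write $\cB_{\cC}(p , R)$ for its open ball with center $p$ and radius $R$.

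\medskip

The associated Finsler metric is given, for $p \in \cC$ and $v \neq 0$, by
$$
F_{\cC}(p , v) := \frac{1}{2} \left( \frac{1}{t^{-}} + \frac{1}{t^{+}} \right),
\qquad \mbox{where} \quad t^{\pm} > 0 \quad \mbox{and} \quad p \pm t^{\pm} v \in \partial \cC ,
$$
and $F_{\cC}(p , 0) := 0$. Being the average of the gauges of the convex sets $\cC - p$ and $p - \cC$, the function $F_{\cC}(p , \cdot)$ is a norm. If $B_{\cC}(p)$ is its open unit ball and $\vol$ is the Lebesgue measure, the \emph{Hilbert measure} of a Borel set $A \subseteq \cC$ is
$$
\mu_{\cC}(A) := \int_{A} \frac{\pi}{\vol(B_{\cC}(p))} \, \mathrm{d}\vol(p) .
$$

\medskip

When $0 \in \cC$, the \emph{lower} and \emph{upper volume growth entropies} of $\cC$ are
$$
\underline{h}(\cC) := \liminf_{R \to +\infty} \frac{\ln \mu_{\cC}(\cB_{\cC}(0 , R))}{R}
\qquad \mbox{and} \qquad
\overline{h}(\cC) := \limsup_{R \to +\infty} \frac{\ln \mu_{\cC}(\cB_{\cC}(0 , R))}{R} .
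$$
Both equal $0$ for a polygon and $1$ for a disc. That they can differ is the main theorem of Colbois and Verovic in \cite{CV12}.

\begin{maintheorem}
Some Hilbert domain $\cC \subseteq \RR^{2}$ containing $0$ has $\overline{h}(\cC) = 1$ and $\underline{h}(\cC) = 0$.
\end{maintheorem}

The argument of \cite{CV12} studies a symmetric `polygon' with infinitely many vertices, inscribed in a circle, along two different sequences of radii. It takes the inequality $\overline{h} \leq 1$ from a theorem of Berck, Bernig and Vernicos \cite{BBV10}, and it needs a further general bound on the density of $\mu_{\cC}$ to handle the region where the vertices accumulate (see also the remark after Proposition~\ref{prop:disc}).

Another proof is due to Vernicos \cite[Corollary~4]{Ver17}, who obtains all pairs $0 \leq \underline{h} \leq \overline{h} \leq 1$. He first relates the volume of balls in an arbitrary plane Hilbert domain to the number of vertices of approximating polygons, and then applies results of Schneider and Wieacker \cite{SW81} on rates of polygonal approximation. A version of this relation in every dimension is proved in \cite{VW18}.

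\medskip

The proof given in the third section relies on none of these results. We put $n_{k}$ consecutive chords of angle $2^{-k}$ on the unit circle, always starting from the same point. If $n_{k + 1} \leq 2 n_{k}$, then every vertex added after stage $k$ lies on an arc which is already subdivided with step $2^{-k}$. Consequently, the \emph{whole} ball of radius about $k \ln 2$ fits inside a ball of the polygon obtained at stage $k$, and the accumulation points need no separate treatment. The same ball contains a circular sector of angle $n_{k} 2^{-k}$. These two inclusions show that its volume is $n_{k}$ up to a factor polynomial in $k$, and it only remains to choose the integers $n_{k}$. The fourth section records what other choices give.

\medskip

The use of a symmetric inscribed `polygon', compared with the disc and with parallelograms, comes from \cite{CV12}. The principle that volume at radius $R$ counts the vertices needed to approximate the domain within $e^{-2 R}$ is that of \cite{Ver17}. Our contribution is to arrange the vertices so that this principle reduces to the two elementary inclusions \eqref{equ:inclusions} below.

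\section{Preliminaries}

We need three formal properties of Hilbert domains and two computations. All are known, and we include their proofs.

\begin{notations}
We identify $\RR^{2}$ with the complex plane and denote the open unit disc by $\BB$. The \emph{open convex hull} of a set is the interior of its convex hull. A set $A$ is \emph{symmetric} if $A = -A$, and we write $t A := \{ t p \mid p \in A \}$.
\end{notations}

\begin{proposition} \label{prop:basic}
Let $\cC$ and $\cD$ be Hilbert domains in $\RR^{2}$, and let $A \subseteq \cC$ be a Borel set.
\begin{enumerate}
\item If $\cC \subseteq \cD$, then $\mu_{\cD}(A) \leq \mu_{\cC}(A)$.
\item If $f$ is an invertible linear map, then $\mu_{f(\cC)}(f(A)) = \mu_{\cC}(A)$.
\item If $\cC$ is symmetric, then $\cB_{\cC}(0 , R) = \tanh(R) \, \cC$ for all $R > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarging the domain can only increase $t^{-}$ and $t^{+}$, so $B_{\cC}(p) \subseteq B_{\cD}(p)$, which gives Point~1. Point~2 follows from $B_{f(\cC)}(f(p)) = f(B_{\cC}(p))$ by a change of variables. For Point~3, if $b \in \partial \cC$ and $0 \leq t < 1$, then $-b \in \partial \cC$ and $d_{\cC}(0 , t b) = \frac{1}{2} \ln \frac{1 + t}{1 - t} = \atanh(t)$.
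\end{proof}

The first computation is the classical area of a sector in the Klein model.

\begin{proposition} \label{prop:disc}
A Euclidean circular sector $\cS$ with apex $0$, angle $\alpha$ and radius $\rho < 1$ satisfies
$$
\mu_{\BB}(\cS) = \alpha \left( \frac{1}{\sqrt{1 - \rho^{2}}} - 1 \right).
$$
\end{proposition}

\begin{proof}
For $p = (r , 0)$ and $v = (v_{1} , v_{2}) \neq 0$, the numbers $t^{+}$ and $-t^{-}$ are the roots of $\| p + t v \|^{2} = 1$, whence
$$
F_{\BB}(p , v)^{2} = \frac{v_{1}^{2}}{(1 - r^{2})^{2}} + \frac{v_{2}^{2}}{1 - r^{2}} .
$$
So $B_{\BB}(p)$ is an ellipse of area $\pi (1 - r^{2})^{3/2}$, and rotation invariance gives $\mu_{\BB}(\cS) = \alpha \int_{0}^{\rho} r (1 - r^{2})^{-3/2} \, \mathrm{d}r$.
\end{proof}

\begin{remark*}
In particular, a hyperbolic disc of radius $R$ has area $2 \pi (\cosh R - 1)$. In the preprint \cite[Proposition~2.1]{CV12} this area is stated as $\frac{\pi}{2} \sinh^{2} R$, which grows like $e^{2 R}$ instead of $e^{R}$, and that value enters the proof of $\overline{h} \geq 1$ given there. We use neither that estimate nor the example it concerns.
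\end{remark*}

The second computation follows \cite[Proposition~6]{CVV04} and \cite[Lemma~2.1]{CV12}.

\begin{lemma} \label{lem:polygon}
If $\cP$ is a symmetric open convex polygon with $2 N$ vertices, then
$$
\mu_{\cP}(\cB_{\cP}(0 , R)) \leq 2 \pi N R^{2} \qquad \mbox{for all } R > 0 .
$$
\end{lemma}

\begin{proof}
Put $t := \tanh(R)$ and $\cQ := (-1 , 1)^{2}$. At $p = (x , y) \in \cQ$, the vectors $\pm (1 - x^{2} , 0)$ and $\pm (0 , 1 - y^{2})$ have norm $1$ for $F_{\cQ}(p , \cdot)$. Thus $B_{\cQ}(p)$ contains their open convex hull, of area $2 (1 - x^{2}) (1 - y^{2})$, and
$$
\mu_{\cQ}(t \cQ) \leq \frac{\pi}{2} \left( \int_{-t}^{t} \frac{\mathrm{d}x}{1 - x^{2}} \right)^{2} = 2 \pi R^{2} .
$$
The $N$ pairs of opposite sides of $\cP$ span open parallelograms $\cT_{1} , \ldots , \cT_{N} \subseteq \cP$. These are linear images of $\cQ$ and cover $\cP$ up to a null set. By Proposition~\ref{prop:basic},
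\[
\mu_{\cP}(\cB_{\cP}(0 , R)) = \mu_{\cP}(t \cP)
\leq \sum_{j = 1}^{N} \mu_{\cP}(t \cT_{j})
\leq \sum_{j = 1}^{N} \mu_{\cT_{j}}(t \cT_{j})
\leq 2 \pi N R^{2} . \qedhere
\]
\end{proof}

\section{Entropy may oscillate between $0$ and $1$}

Consider any sequence of integers $(n_{k})_{k \geq 0}$ such that
\begin{equation} \label{equ:sequence}
n_{0} = 1 \qquad \mbox{and} \qquad n_{k} \leq n_{k + 1} \leq 2 n_{k} \quad \mbox{for all } k \geq 0 .
\end{equation}
Define finite subsets of the unit circle by
$$
E_{k} := \{ \pm \exp(i j 2^{-k}) \mid j = 0 , 1 , \ldots , n_{k} \} ,
$$
and let $\cC$ be the open convex hull of $\bigcup_{k \geq 0} E_{k}$. This is a symmetric Hilbert domain with $0 \in \cC \subseteq \BB$. Finally, set
$$
t_{k} := \cos(2^{-k}) \qquad \mbox{and} \qquad R_{k} := \atanh(t_{k}) = \ln \cot(2^{-k - 1}) .
$$
The radii $R_{k}$ increase, and they satisfy $R_{k} \leq (k + 1) \ln 2$ and $R_{k} = k \ln 2 + O(1)$.

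\begin{theorem} \label{thm:growth}
For every sequence satisfying \eqref{equ:sequence}, the following hold:
\begin{enumerate}
\item $\dfrac{n_{k}}{5} \leq \mu_{\cC}(\cB_{\cC}(0 , R_{k})) \leq 4 (k + 2)^{3} \, n_{k}$ for all $k \geq 1$;

\medskip

\item $\displaystyle \underline{h}(\cC) = \liminf_{k \to +\infty} \frac{\log_{2} n_{k}}{k}$ \ and \ $\displaystyle \overline{h}(\cC) = \limsup_{k \to +\infty} \frac{\log_{2} n_{k}}{k}$.
\end{enumerate}
\end{theorem}

\begin{proof}~\\
\textbullet \ \textsf{Point~1.}
Fix $k \geq 1$. Let $\cP_{k} \subseteq \cC$ be the open convex hull of $E_{0} \cup \cdots \cup E_{k}$, and consider the sector
$$
\cS_{k} := \{ r e^{i \theta} \mid 0 < r < 1 , \ 0 < \theta < n_{k} 2^{-k} \} .
$$

\medskip

$*$ \textsf{First step: two inclusions.} We claim that
\begin{equation} \label{equ:inclusions}
t_{k + 1} \cS_{k} \subseteq \cP_{k} \qquad \mbox{and} \qquad t_{k + 1} \cC \subseteq \cP_{k} .
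\end{equation}
The points of $E_{k}$ divide the arc bounding $\cS_{k}$ into arcs of angle $2^{-k}$. The corresponding chords lie in $\overline{\cP_{k}}$, at distance $\cos(2^{-k - 1}) = t_{k + 1}$ from the origin. Hence $t_{k + 1} \overline{\cS_{k}} \subseteq \overline{\cP_{k}}$, and taking interiors gives the first inclusion.

Now let $z \in E_{\ell}$. If $\ell \leq k$, then $z \in \overline{\cP_{k}}$. If $\ell > k$, then $n_{\ell} 2^{-\ell} \leq n_{k} 2^{-k}$ by \eqref{equ:sequence}, so $z$ or $-z$ belongs to $\overline{\cS_{k}}$. In both cases $t_{k + 1} z \in \overline{\cP_{k}}$. Taking open convex hulls gives the second inclusion.

\medskip

$*$ \textsf{Second step: the upper bound.} Since $t_{k} = 2 t_{k + 1}^{2} - 1 \leq t_{k + 1}^{2}$, Point~3 of Proposition~\ref{prop:basic} and \eqref{equ:inclusions} yield
$$
\cB_{\cC}(0 , R_{k}) = t_{k} \cC \subseteq t_{k + 1}^{2} \cC \subseteq t_{k + 1} \cP_{k} = \cB_{\cP_{k}}(0 , R_{k + 1}) .
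$$
All the sets $E_{\ell}$ contain $\pm 1$, so $\cP_{k}$ has at most $1 + n_{0} + \cdots + n_{k} \leq (k + 2) n_{k}$ pairs of opposite vertices. As $\cP_{k} \subseteq \cC$, Point~1 of Proposition~\ref{prop:basic} and Lemma~\ref{lem:polygon} give
$$
\mu_{\cC}(\cB_{\cC}(0 , R_{k})) \leq 2 \pi (k + 2) n_{k} R_{k + 1}^{2} \leq 4 (k + 2)^{3} n_{k} ,
$$
where we used $R_{k + 1} \leq (k + 2) \ln 2$ and $2 \pi (\ln 2)^{2} < 4$.

\medskip

$*$ \textsf{Third step: the lower bound.} By \eqref{equ:inclusions} and $t_{k} \leq t_{k + 1}$,
$$
\cB_{\cC}(0 , R_{k}) = t_{k} \cC \supseteq t_{k} \cP_{k} \supseteq t_{k}^{2} \cS_{k} .
$$
The last set is a sector of angle $n_{k} 2^{-k}$ and radius $\rho := t_{k}^{2}$, and
$$
1 - \rho^{2} \leq 2 (1 - \rho) = 2 \sin^{2}(2^{-k}) \leq 2 \cdot 4^{-k} .
$$
As $\cC \subseteq \BB$, Point~1 of Proposition~\ref{prop:basic} and Proposition~\ref{prop:disc} give
$$
\mu_{\cC}(\cB_{\cC}(0 , R_{k})) \geq n_{k} 2^{-k} \left( \frac{2^{k}}{\sqrt{2}} - 1 \right)
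\geq n_{k} \left( \frac{1}{\sqrt{2}} - \frac{1}{2} \right) \geq \frac{n_{k}}{5} .
$$

\medskip

\noindent \textbullet \ \textsf{Point~2.}
For $k \geq 1$ and $R \in [R_{k} , R_{k + 1}]$, Point~1 and $n_{k + 1} \leq 2 n_{k}$ imply
\begin{equation} \label{equ:all-radii}
\frac{n_{k}}{5} \leq \mu_{\cC}(\cB_{\cC}(0 , R)) \leq 8 (k + 3)^{3} n_{k} .
\end{equation}
Since $R = k \ln 2 + O(1)$ and $1 \leq n_{k} \leq 2^{k}$, it follows that
$$
\frac{\ln \mu_{\cC}(\cB_{\cC}(0 , R))}{R} = \frac{\log_{2} n_{k}}{k} + o(1) \qquad \mbox{as } k \to +\infty ,
$$
uniformly in $R \in [R_{k} , R_{k + 1}]$. These intervals cover $[R_{1} , +\infty)$, which proves Point~2.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Starting from $n_{0} := 1$, put $n_{k + 1} := 2 n_{k}$ if $m! \leq k < (m + 1)!$ for some even integer $m \geq 2$, and $n_{k + 1} := n_{k}$ otherwise. Then \eqref{equ:sequence} holds, and $(\log_{2} n_{k}) / k \in [0 , 1]$ for all $k \geq 1$.

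Take $k = (m + 1)!$ with $m \geq 2$. If $m$ is even, then $n_{k} \geq 2^{k - m!}$, so $(\log_{2} n_{k}) / k \geq 1 - 1 / (m + 1)$. If $m$ is odd, then $n_{k} = n_{m!} \leq 2^{m!}$, so $(\log_{2} n_{k}) / k \leq 1 / (m + 1)$. Point~2 of Theorem~\ref{thm:growth} now gives $\overline{h}(\cC) = 1$ and $\underline{h}(\cC) = 0$.
\end{proof}

\section{Non-polygonal domains may have any entropies in $[0 , 1]$}

None of the domains of the previous section is a polygon, because the infinitely many points $\exp(i 2^{-k})$ are extreme points of its closure. By changing the sequence $(n_{k})_{k \geq 0}$, we therefore also recover \cite[Corollary~4]{Ver17} and the second result of \cite{CV12}.

\begin{theorem}
Whenever $0 \leq a \leq b \leq 1$, there is a non-polygonal Hilbert domain $\cC \subseteq \RR^{2}$ containing $0$ with $\underline{h}(\cC) = a$ and $\overline{h}(\cC) = b$.
\end{theorem}

\begin{proof}
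Put $\gamma_{\ell} := b$ if $m! \leq \ell < (m + 1)!$ for some even $m \geq 2$, and $\gamma_{\ell} := a$ otherwise. Let $s_{k} := \sum_{0 \leq \ell < k} \gamma_{\ell}$ and $n_{k} := 2^{\lfloor s_{k} \rfloor}$, so that \eqref{equ:sequence} holds. We have $a \leq s_{k} / k \leq b$ for all $k \geq 1$. For $k = (m + 1)!$, the ratio $s_{k} / k$ is within $1 / (m + 1)$ of $b$ if $m$ is even, and of $a$ if $m$ is odd. Since $| \log_{2} n_{k} - s_{k} | < 1$, Point~2 of Theorem~\ref{thm:growth} gives the result.
\end{proof}

\begin{remark*}
For $a = b = 0$ we get $n_{k} = 1$ for all $k$. Then $\cC$ is exactly the zero-entropy domain of \cite[Theorem~4.2]{CV12}, and \eqref{equ:all-radii} gives back the bound $\mu_{\cC}(\cB_{\cC}(0 , R)) = O(R^{3})$ obtained there.
\end{remark*}

\begin{thebibliography}{9}

\bibitem{BBV10}
\textsc{Berck, G., Bernig, A., and Vernicos, C.}
Volume entropy of Hilbert geometries.
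\emph{Pacific J. Math. 245} (2010), 201--225.

\bibitem{CVV04}
\textsc{Colbois, B., Vernicos, C., and Verovic, P.}
L'aire des triangles id\'{e}aux en g\'{e}om\'{e}trie de Hilbert.
\emph{Enseign. Math. 50} (2004), 203--237.

\bibitem{CV12}
\textsc{Colbois, B., and Verovic, P.}
Two properties of volume growth entropy in Hilbert geometry.
Preprint version, arXiv:1206.5465 (2012).

\bibitem{SW81}
\textsc{Schneider, R., and Wieacker, J.~A.}
Approximation of convex bodies by polytopes.
\emph{Bull. London Math. Soc. 13} (1981), 149--156. Cited after \cite{Ver17}.

\bibitem{Ver17}
\textsc{Vernicos, C.}
Approximability of convex bodies and volume entropy in Hilbert geometry.
\emph{Pacific J. Math. 287} (2017), 223--256. arXiv:1207.1342.

\bibitem{VW18}
\textsc{Vernicos, C., and Walsh, C.}
Flag-approximability of convex bodies and volume growth of Hilbert geometries.
arXiv:1809.09471 (2018).

\end{thebibliography}

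\end{document}
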